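\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\fp}{\mathrm{fp}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\op}[1]{\mathsf{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\past}{{\downarrow}}

\title{Commutativity and Spatial Separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Operations that act on disjoint parts of the heap commute.  We study
  the converse: does a deterministic shared object have a single
  implementation whose operations act on disjoint locations whenever
  they commute?  The scalable commutativity rule supplies only a
  different implementation for each execution.  Every object with $N$
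  states and $n$ threads is shown to have one implementation that
  separates all but fewer than $2nN$ calls of every commutative region,
  however long.  The dependence on $N$ is optimal up to a factor
  $N^{o(1)}$.  For arbitrary objects, the least number of exceptions is
  shown to lie between $d$ and $2d+1$, for a depth $d$ defined from the
  specification.  No exceptions are needed precisely when the
  specification satisfies a sequentiality condition.  The condition
  always holds for two threads, and is undecidable for finite objects
  with three.
\end{abstract}

\section{Introduction}

Hoare proposed that the difficulties of parallel programming should be
met by keeping processes apart in the store \cite{hoare}.  Concurrent
separation logic \cite{ohearn,brookes} carries the proposal over to
programs with pointers, and Hayman and Winskel \cite{hw} showed what it
achieves semantically.  By their Separation theorem, concurrent heap
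actions of a proved program are independent events of its Petri net.
They touch disjoint locations, so their order has no effect.

The designer of a shared object meets the same ideas in the opposite
order.  A specification is given, it says in which states two
operations commute, and a representation in the heap is still to be
chosen.  It is then natural to ask whether the representation can make
commuting operations touch disjoint locations.  The answer determines
how much of the concurrency in a specification can be accounted for by
separation.  It also bears on performance, since a multiprocessor pays
for moving a location between cores whether or not the order of the
accesses matters.

The best known answer is the \emph{scalable commutativity rule} of
Clements, Kaashoek, Zeldovich, Morris and Kohler \cite{scr,tsai}: for
each region of an execution in which the operations commute, there is
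an implementation that has no memory conflicts in that region.  The
implementation has the execution built into it, and offers nothing once
the threads do something else.  What one would like is the statement
with its quantifiers exchanged, giving \emph{one} implementation for
\emph{all} commutative regions.  As those authors observed, this can
fail.  For a simple instance, let three threads draw from a pool of two
tickets.  Any two requests commute, since both succeed.  If every two
requests touched disjoint locations, however, all three would succeed.

We determine how far the uniform statement holds for deterministic
objects.  Say that an implementation has \emph{cost} at most $k$ if, in
every commutative region, setting aside $k$ calls leaves the threads
working on disjoint locations.  Our first result is that the uniform
rule holds for all finite-state objects at bounded cost (Theorem
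\ref{thm:finite}).  With $N$ states and $n$ threads, the cost is less
than $2nN$.  The implementation uses one location for each thread, and
on every execution it transfers ownership within a constant factor as
rarely as any other implementation, even one designed for that
execution.

For general objects, the ticket example turns out to be the only source
of cost, up to a factor of two and one further call.  If $d$ is the
depth to which such situations can be nested, then the least cost lies
between $d$ and $2d+1$ (Theorem \ref{thm:depth}).

We then turn to cost zero, where independence in the net coincides with
commutativity in the specification.  Every object for two threads has
such an implementation (Theorem \ref{thm:two}).  For any number of
threads, one exists if and only if the object is \emph{sequential}, in
a sense close to that of Kahn and Plotkin (Theorem \ref{thm:exact}).
The condition arises from the granularity of actions: some objects can
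be separated by atomic heap actions but not by loads and stores.  It is
undecidable for finite objects with three threads (Theorem
\ref{thm:undec}), so there is no effective test for the exceptions to
the exact rule.

\section{Objects and implementations}

\subsection{Objects}
Fix $n\geq 2$ threads and disjoint countable sets $A_1,\ldots,A_n$ of
\emph{operations}, one for each thread.  Arguments are regarded as part
of the operation.  Let $A$ be their union.  A \emph{history} is a word
over $A$, and its positions are \emph{calls}.  We write $u|t$ for the
projection of $u$ to $A_t$, and $u|ij$ for its projection to $A_i\cup
A_j$.  Two words are \emph{reorderings} of each other if they have the
same projection to each thread.  We write $v\sqsubseteq u$ if each
$v|t$ is a prefix of $u|t$; equivalently, $v$ is a prefix of a
reordering of $u$.

\begin{defi}[Object]
  An \emph{object} consists of a set $S$ of states, an initial state
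  and, for each $s\in S$ and $a\in A$, a next state $s\cdot a$ and a
  result $r(s,a)$.  It is \emph{finite} if $S$ and $A$ are finite.
\end{defi}

The state reached by the history $w$ is written $s_w$.  Objects are
taken to be minimal: every state is reachable, and distinct states are
distinguished by the results of some word.  When an example is
described by a machine that is not minimal, its minimization is meant.

\begin{defi}[Commutativity]
  Operations $a$ and $b$ \emph{commute at} $s$ if they belong to
  different threads and
  \[ s\cdot ab=s\cdot ba,\qquad r(s,a)=r(s\cdot b,a),\qquad
     r(s,b)=r(s\cdot a,b). \]
  A word $u$ is \emph{commutative at} $s$ if $a$ and $b$ commute at
  $s\cdot x$ whenever $xab\sqsubseteq u$ and $a,b$ belong to different
  threads.
\end{defi}

We say `at $w$' for `at $s_w$'.  A \emph{region} is a pair $(w,u)$,
standing for the calls of $u$ in the history $wu$, and it is
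commutative if $u$ is commutative at $w$.  For sequential histories of
a deterministic object, this is the SIM commutativity of \cite{scr}.
Write $w\sim w'$ if $w'$ is obtained from $w$ by repeatedly exchanging
adjacent calls that commute at the point where they occur.  Such
exchanges preserve the final state and the result of each call.

\begin{lem}\label{lem:comm}
  Let $u$ be commutative at $s$.
  \begin{enumerate}
  \item Every $v\sqsubseteq u$ is commutative at $s$.  If
    $u=u_1zu_2$ then $z$ is commutative at $s\cdot u_1$.
  \item If $v\sqsubseteq u$ and $v'$ is a reordering of $v$ then
    $s\cdot v=s\cdot v'$.
  \item If $va\sqsubseteq u$ and $a\in A_t$ then
    $r(s\cdot v,a)=r(s\cdot(v|t),a)$.
  \end{enumerate}
\end{lem}
\begin{proof}
  For (1), the relation $\sqsubseteq$ is transitive, and
  $xab\sqsubseteq z$ implies $u_1xab\sqsubseteq u$.  Any two
  reorderings are connected by exchanges of adjacent calls of different
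  threads, and for words below $u$ these calls commute.  This gives
  (2).  It gives (3) on taking a reordering of $va$ that begins with
  $(v|t)a$.
\end{proof}

\subsection{Implementations}
A \emph{heap} assigns a value to each of countably many locations.
Values may code any finite data, and all locations are taken to be
allocated.

\begin{defi}[Implementation]
  An \emph{implementation} consists of an initial heap and a program
  for each operation.  Each step of a program loads from a location,
  stores to a location or returns a result, and is determined by the
  values loaded so far in the call.  When the calls of any history are
  run one after another, each must terminate with the result specified
  by the object.
\end{defi}

No restriction is placed on the computation between accesses; we shall
point out which of our constructions are effective.  Write $D(w)$ for
the heap after the history $w$.  The \emph{footprint} $\fp(w,x)$ is the
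set of locations accessed when the word $x$ is run from $D(w)$.  We
shall often use \emph{locality}: a call changes nothing outside its
footprint, and runs in the same way from any heap that has the same
values on that footprint.

\begin{defi}[Cost]
  Two calls of a region \emph{conflict} if they belong to different
  threads and access a common location.  The region is \emph{separated}
  if no two of its calls conflict.  Its \emph{cost} is the least size of
  a set of calls that contains a member of each conflicting pair.  The
  cost of an implementation is the supremum of the costs of the
  commutative regions.  An implementation of cost zero is \emph{exact}.
\end{defi}

In a separated region the heap splits into one part for each thread, as
the rule for parallel composition of concurrent separation logic
requires, with no need for a resource invariant.  Calls may also be read
as heap actions in the net semantics of \cite{hw}, with one event for
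each possible run.  Enabled calls of different threads are then
independent just when their footprints are disjoint.  The following
lemma is the familiar direction of the relationship that we study.

\begin{lem}\label{lem:sep}
  A region $(w,u)$ is separated iff the sets $\fp(w,u|t)$ are pairwise
  disjoint.  In that case each call runs in the same way in all
  reorderings of $u$, they all yield the same heap, and the region is
  commutative.
\end{lem}
\begin{proof}
  Under either hypothesis, we show by induction along $u$ that each
  call runs as it does when its thread runs alone from $D(w)$.  If this
  holds for the earlier calls, the two heaps that the next call might
  meet differ only on the footprints of earlier calls of other threads.
  The first hypothesis makes these disjoint from its footprint in $wu$,
  and the second from its footprint in the solo run.  Locality applies
  in both cases.  The two hypotheses are therefore equivalent.

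  The second is inherited by every $v\sqsubseteq u$, so $D(wv)$ and the
  runs of the calls of $v$ depend only on the projections of $v$.  If
  $xab\sqsubseteq u$, with $a,b$ of different threads, then $wxab$ and
  $wxba$ give the same results and the same heap.  Equal heaps give
  equal results thereafter, so by minimality the states are equal.
\end{proof}

\begin{lem}\label{lem:pairs}
  An implementation is exact iff $\fp(w,a)\cap\fp(w,b)=\emptyset$
  whenever $a$ and $b$ commute at $w$.
\end{lem}
\begin{proof}
  By Lemma \ref{lem:sep}, the condition says that commutative regions of
  length two are separated.  If it holds, exchanging adjacent commuting
  calls changes neither their footprints nor the heap.  Each call of a
  commutative region then has the same footprint in all reorderings.
  Any two calls of different threads are adjacent in some reordering,
  where they commute, so they do not conflict.
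\end{proof}

Allowing concurrent reading would not lower the least cost of an
object.  Replace each location by $n$ copies, and let a thread load from
its own copy and store to all of them.  Calls of different threads then
share a location just when they originally shared one to which at least
one of them stored.  Our lower bounds also apply to deterministic
linearizable implementations whose calls terminate when run alone,
since running their calls one at a time gives an implementation in our
sense.

\subsection{Mailboxes}
A call may need to find out which of infinitely many things other
threads have done, without disturbing them when they do anything else.
The next lemma does this with finitely many accesses.  It is a form of
the standard representation of a graph by intersections of sets.

\begin{lem}[Mailboxes]\label{lem:mail}
  Suppose given countably many \emph{messages} and \emph{queries}, each
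  belonging to a thread, and a relation $R$ from queries to messages.
  There are terminating routines $\op{post}(m)$ and $\op{ask}(q)$, run
  by the threads to which $m$ and $q$ belong, such that:
  \begin{itemize}
  \item $\op{ask}(q)$ returns the set of messages $m$ posted so far with
    $q\mathrel{R}m$, and
  \item invocations by different threads access a common location only
    if they are $\op{ask}(q)$ and $\op{post}(m)$ with $q\mathrel{R}m$.
  \end{itemize}
\end{lem}
\begin{proof}
  List the messages and queries together as $e_0,e_1,\ldots$.  Take
  locations $\ell_t$ and $\ell_{i,t}$, all initially holding the empty
  set.  If $e_i$ belongs to $t$, let $L(e_i)$ consist of $\ell_t$, the
  locations $\ell_{i,t'}$ for $t'\neq t$, and the locations
  $\ell_{j,t}$ for those $j<i$ such that $e_j$ belongs to another thread
  and is related to $e_i$, in either direction, by $R$.  This set is
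  finite.

  A location $\ell_{j,t}$ lies in $L(e)$ only if $e=e_j$, or if $e$
  belongs to $t$ and is related to $e_j$.  The sets for items of
  different threads therefore meet iff the items are related.  The sets
  for items of one thread always meet.  Let $\op{post}(m)$ add $m$ to
  the contents of each location of $L(m)$, and let $\op{ask}(q)$ return
  the messages related to $q$ that it finds in $L(q)$.
\end{proof}

\section{Finite objects}

The idea of the construction is that each thread works on its own copy
of the state, as though the other threads were idle.  We first say when
the copies determine the true state.

\begin{defi}[Splitting]
  A \emph{splitting} of a state $s$ consists of finite sets
  $V_1,\ldots,V_n$ of states, each containing $s$, and of words
  $x_{t,p}\in A_t^*$ for $p\in V_t$ such that $s\cdot x_{t,p}=p$ and
  $x_{t,s}=\eps$.  For $\vec p\in V_1\times\cdots\times V_n$, define
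  \[ \phi(\vec p)=s\cdot x_{1,p_1}\cdots x_{n,p_n}. \]
  A transition $(p,a)$ with $a\in A_t$ is \emph{local} if $p$ and
  $p\cdot a$ lie in $V_t$ and, for all $\vec p$ with $p_t=p$,
  \begin{equation}\label{eq:local}
    \phi(\vec p)\cdot a=\phi(\vec p\,[t\mapsto p\cdot a])
    \qquad\text{and}\qquad r(\phi(\vec p),a)=r(p,a).
  \end{equation}
  The splitting is \emph{trivial} if every $V_t$ is $\{s\}$.
\end{defi}

Say that a word $u$ \emph{takes} the transition $(p,a)$ if some
projection $u|t$ has a prefix $xa$ with $s\cdot x=p$.  Say that $u$
\emph{supports} a splitting of $s$ if it takes every transition met on
following the words $x_{t,p}$ from $s$.

\begin{lem}\label{lem:split}
  Let $u$ be commutative at $s$ and support a splitting of $s$.  If $u$
  takes $(p,a)$, where $a\in A_t$ and $p,p\cdot a\in V_t$, then $(p,a)$
  is local.
\end{lem}
\begin{proof}
  Let $U_t$ be the set of states $s\cdot x$ for $x$ a prefix of $u|t$,
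  so that $V_t\subseteq U_t$.  Choose a prefix $x_t$ of each $u|t$ and
  consider the state $s\cdot x_1\cdots x_n$.  By Lemma
  \ref{lem:comm}(2), any one $x_t$ can be moved to the front.  The state
  is therefore unchanged if $x_t$ is replaced by another prefix of $u|t$
  leading from $s$ to the same state.  Hence there is a function
  $\psi\colon U_1\times\cdots\times U_n\to S$ with
  \[ \psi(s\cdot x_1,\ldots,s\cdot x_n)=s\cdot x_1\cdots x_n. \]

  Let $(p,a)$ be any transition taken by $u$, with $a\in A_t$, and let
  $p_t=p$.  We can represent $\vec p$ by prefixes such that $x_ta$ is
  also a prefix of $u|t$.  Then $x_1\cdots x_na\sqsubseteq u$, and parts
  (2) and (3) of Lemma \ref{lem:comm} give the equations
  (\ref{eq:local}) with $\psi$ in place of $\phi$.  Starting from
  $\psi(s,\ldots,s)=s$, apply the first equation along
  $x_{1,p_1},\ldots,x_{n,p_n}$ in turn.  This shows that $\phi$ is the
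  restriction of $\psi$, and the result follows.
\end{proof}

\begin{thm}[Uniform rule]\label{thm:finite}
  Every object with $N$ states has an implementation of cost at most
  $2n(N-1)+1$ that uses one location for each thread.  If the object is
  finite, only finitely many values are stored, and each call takes time
  polynomial in the size of the object.
\end{thm}
\begin{proof}
  The location of thread $t$ holds a copy of a common splitting and a
  state $p_t\in V_t$.  The invariant is that the state of the object is
  $\phi(\vec p)$.  A history is divided into \emph{epochs}.  Each begins
  with the trivial splitting of the current state $s$ and with every
  $p_t$ equal to $s$.  A call of $a\in A_t$ proceeds as follows.
  \begin{itemize}
  \item If $(p_t,a)$ is local, the call is \emph{fast}.  It returns
    $r(p_t,a)$ and replaces $p_t$ by $p_t\cdot a$, accessing only its
    own location.
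  \item Otherwise the call is \emph{slow}.  It loads all the locations
    and computes $s'=\phi(\vec p)$; its result is $r(s',a)$.  If
    $p_t\cdot a\notin V_t$, it adds this state to $V_t$ with the word
    $x_{t,p_t}a$.  If $(p_t,a)$ is now local, it distributes the new
    splitting and replaces $p_t$ by $p_t\cdot a$.  If not, it is the
    last call of the epoch, and it installs the trivial splitting of
    $s'\cdot a$.
  \end{itemize}
  Adding a state does not alter $\phi$ on the old tuples.  The invariant
  and the correctness of the results thus follow from (\ref{eq:local}).

  If $u$ is the word of calls made so far in an epoch, then
  $p_t=s\cdot(u|t)$ and $u$ supports the splitting.  Suppose that the
  next call $a$ ends the epoch.  The word $ua$ supports the enlarged
  splitting and takes $(p_t,a)$, which is not local.  By Lemma
  \ref{lem:split}, the completed epoch $ua$ is not commutative at $s$.

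  By Lemma \ref{lem:comm}(1), a commutative region therefore contains no
  completed epoch.  It meets at most two epochs and contains the last
  call of at most one completed epoch.  Every other slow call adds a
  state to some $V_t$, which happens at most $n(N-1)$ times in an epoch.
  The region thus has at most $2n(N-1)+1$ slow calls, and no two fast
  calls conflict.

  The words $x_{t,p}$ have length less than $N$, so a finite object
  gives finitely many stored values.  To test whether $(p,a)$ is local,
  it suffices to know the set of pairs $(\phi(\vec p),\phi(\vec
  p\,[t\mapsto p\cdot a]))$ with $p_t=p$.  This is computed from
  $\{(s,s)\}$ by applying the words of one thread at a time, and each
  intermediate set has at most $N^2$ elements.
\end{proof}

The implementation is readily made concurrent in the language of
\cite{hw}.  Protect each location by its own resource.  A call enters
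the critical region for its own location and, if it is fast, finishes
there.  Otherwise it leaves, acquires all the resources in a fixed order
and starts again.  Each call takes effect while holding the resources
for all the locations that it uses, and calls of different threads that
finish at the first attempt share neither a location nor a resource.

The theorem also gives a guarantee that does not mention commutativity.
Say that a call is a \emph{transfer} if it accesses a location that was
last accessed by another thread.

\begin{cor}[Optimality]
  Suppose that some implementation of an object with $N$ states makes
  $k$ transfers on a history $w$.  The implementation of Theorem
  \ref{thm:finite} makes at most $n^2N(k+1)$ transfers on $w$.
\end{cor}
\begin{proof}
  Cut $w$ immediately before each of the $k$ transfers.  A conflict
  within a piece would give a transfer after its first call, so each
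  piece is separated and hence commutative.  Every completed epoch
  therefore has a cut strictly inside it, and there are at most $k+1$
  epochs.  Each has at most $nN$ slow calls.  A slow call accounts for
  at most $n$ transfers: itself and the next call of each other thread.
\end{proof}

\section{Tangles}

In the ticket example, three threads cannot all proceed commutatively
although any two of them can.  We call such a situation a
\emph{tangle}.  An implementation must let some pair conflict, and the
cost grows if there is another tangle ahead whichever pair it chooses.

\begin{defi}[Depth]
  Let $T_0(s)$ be the set of words commutative at $s$.  Let $T_{k+1}(s)$
  be the set of $u\in T_0(s)$ for which there is a word $z$ such that
  \begin{itemize}
  \item $z$ is not commutative at $s\cdot u$, and
  \item $u\,(z|ij)\in T_k(s)$ for all threads $i\neq j$.
  \end{itemize}
  The \emph{depth} of the object is the supremum of the $k$ such that
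  $\eps\in T_k(s)$ for some $s$.
\end{defi}

\begin{lem}\label{lem:down}
  We have $T_{k+1}(s)\subseteq T_k(s)$.  If $v\sqsubseteq u$ and $u\in
  T_k(s)$ then $v\in T_k(s)$.
\end{lem}
\begin{proof}
  Both are inductions on $k$, the first immediate.  For the second, the
  case $k=0$ is Lemma \ref{lem:comm}(1).  Let $z$ witness $u\in
  T_{k+1}(s)$, and choose $y$ so that $vy$ is a reordering of $u$.  Then
  $s\cdot vy=s\cdot u$, so $yz$ is not commutative at $s\cdot v$.  Since
  $v\,((yz)|ij)\sqsubseteq u\,(z|ij)$, the word $yz$ witnesses $v\in
  T_{k+1}(s)$.
\end{proof}

\begin{thm}[Cost and depth]\label{thm:depth}
  Let an object have depth $d$, possibly infinite.  Every implementation
  has cost at least $d$, and some implementation has cost at most
  $2d+1$.
\end{thm}
\begin{proof}
  For the lower bound, fix an implementation and a history $w$, and let
  $z$ witness $u\in T_{k+1}(s_w)$.  By Lemma \ref{lem:sep}, two of the
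  sets $\fp(wu,z|t)$ meet, say those for $i$ and $j$.  By the same
  lemma, the region $(wu,z|ij)$ contains a conflict, and
  $u\,(z|ij)\in T_k(s_w)$.  Starting from $\eps\in T_k(s_w)$ and
  repeating this step, we obtain a commutative region with $k$ disjoint
  conflicting pairs.  Its cost is at least $k$.

  For the upper bound, we may suppose $d$ finite.  Histories are again
  divided into epochs, and each epoch into \emph{phases}.  Every thread
  has a private location holding its own calls in the current phase and
  a \emph{label} for the phase.  The label consists of a serial number,
  the state $s$ at which the epoch began, and a reordering $u$ of the
  calls in the earlier phases of the epoch.  The word $u$ will be
  commutative at $s$, so the phase begins in state $s\cdot u$.

  Let $k$ be greatest such that $u\in T_k(s)$; by Lemma \ref{lem:down},
  $k\leq d$.  Call a word $y$ \emph{permitted} if $uy\in T_k(s)$, and
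  call $z$ \emph{admissible} if $z|ij$ is permitted for all $i\neq j$.
  An admissible word is commutative at $s\cdot u$, since otherwise it
  would witness $u\in T_{k+1}(s)$.  The phase will last until its word
  ceases to be admissible.

  We detect this with mailboxes.  A message or query of thread $t$
  consists of a label and a nonempty word over $A_t$.  A query with word
  $x$ is related to a message with word $y$ if they have the same label,
  belong to different threads, and $xy$ is not permitted under that
  label.

  Suppose that the word $z$ of the phase so far is admissible and that
  $a\in A_t$ is called.  The call asks the query for $x=(z|t)a$.  It is
  \emph{fast} if $x$ is permitted and the answer is empty.  It then
  posts the message for $x$, records $x$ and returns $r(s\cdot
  u\,(z|t),a)$.  The messages already posted in the phase are those for
  the nonempty prefixes of the projections of $z$.  By Lemma
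  \ref{lem:down}, the call is therefore fast iff $za$ is admissible, and
  its result is then correct by Lemma \ref{lem:comm}(3).

  Otherwise the call is \emph{slow}.  It reads the private locations to
  obtain a reordering $z'$ of $z$.  The current state is $s\cdot uz'$,
  from which it computes its result.  If $uz'a$ is commutative at $s$,
  it starts a new phase with this word in place of $u$.  If not, it ends
  the epoch and starts a new one at $s\cdot uz'a$.  Some $(za)|ij$ is
  not permitted, so $uz'a\notin T_k(s)$ by Lemma \ref{lem:down}.  Thus
  $k$ decreases from each phase of an epoch to the next, and an epoch
  has at most $d$ slow calls other than one that ends it.

  Fast calls of different threads do not conflict: either their labels
  differ, or their two words together are permitted.  A completed epoch
  is not commutative.  As in Theorem \ref{thm:finite}, a commutative
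  region therefore has at most $2d+1$ slow calls.
\end{proof}

The uniform rule thus holds at bounded cost precisely for the objects
of finite depth.  Tangles also show that Theorem \ref{thm:finite} is
close to optimal.  We use Behrend's theorem \cite{behrend} that
$\{1,\ldots,m\}$ has a subset of size $m^{1-o(1)}$ in which
$b+b'=2b''$ only if $b=b'=b''$.

\begin{prop}
  For every $M\geq 2$ there is an object with three threads, nine
  operations and at most $8M$ states, all of whose implementations have
  cost at least $M^{1-o(1)}$.  There is also an object with nine
  operations such that, in every implementation and for every $m$, some
  commutative region of length $7m$ has cost at least $m$.
\end{prop}
\begin{proof}
  The state consists of a counter modulo $M$, initially zero, and a flag
  for each thread, initially lowered.  The operation $\op{inc}_t$
  increments the counter, and $\op{down}_t$ lowers the flag of $t$.  The
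  operation $\op{up}_t$ raises it, and reports whether all three flags
  are now raised with the counter at zero.  The other results are
  constant.  Let $B$ be a Behrend subset of $\{1,\ldots,\lfloor
  M/2\rfloor\}$.

  Given an implementation, we build a history $u$ with one round for
  each $b\in B$.  First the threads increment until their total numbers
  of increments are $b$, $b$ and $-2b$ modulo $M$.  At this point
  $\op{up}_1\op{up}_2\op{up}_3$ is not commutative, since its last call
  reports true and would report false if run alone.  By Lemma
  \ref{lem:sep}, some $\op{up}_i\op{up}_j$ contains a conflict.  The
  round ends with $\op{up}_i\op{up}_j\op{down}_i\op{down}_j$.

  The region $(\eps,u)$ has cost at least $|B|$, and it remains to see
  that it is commutative.  The state after any word depends only on its
  projections.  If all three flags are raised after $v\sqsubseteq u$,
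  then each thread has just performed its $\op{up}$ of some round, say
  of the rounds $b$, $b'$ and $b''$.  These are not all equal, and
  $|b+b'-2b''|<M$, so the counter is not zero.  Every $\op{up}$ thus
  reports false in every reordering.

  For the second object, give each thread its own unbounded counter and
  replace the test for zero by the test that the three counters are
  equal.  The same argument applies, with one increment by each thread
  in each round.
\end{proof}

\section{Exact separation}

\subsection{Two threads}
An object for two threads has depth zero, so Theorem \ref{thm:depth}
gives cost at most one.  The remaining exception can be removed.  Here
and in the appendix, $\bar t$ denotes the member of $\{1,2\}$ other than
$t$.

\begin{thm}[Two threads]\label{thm:two}
  Every object for two threads has an exact implementation.
\end{thm}
\begin{proof}
  Thread $t$ privately keeps a history $p_t$, initially empty.  After
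  the history $w$, we maintain that $w\sim p_t\,y$ for some $y\in
  A_{\bar t}^*$, and that the messages posted by $t$ are the nonempty
  prefixes of $w|t$.  The queries of $t$ are the pairs $(p,a)\in
  A^*\times A_t$.  Such a query is related to the messages
  \[ (p|\bar t)\,x\,b\qquad\text{where $x\in A_{\bar t}^*$, $b\in
     A_{\bar t}$, and $a,b$ do not commute at $p\,x$.} \]

  A call of $a\in A_t$ asks $(p_t,a)$.  Let $(p_t|\bar t)\,y'$ be the
  longest message in the answer, with $y'=\eps$ if there is none.  The
  call returns the result of $a$ after $p_t\,y'$, replaces $p_t$ by
  $p_t\,y'a$, and posts the projection of this history to $t$.

  We have $y=y'y''$, where $a$ commutes with each call of $y''$ at the
  point where that call occurs in $p_t\,y$.  Hence $wa\sim
  p_t\,y'y''a\sim p_t\,y'a\,y''$.  The result is therefore correct and
  the invariant for $t$ is preserved.  The invariant for $\bar t$ is
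  preserved by appending $a$.

  Suppose that $a\in A_t$ and $b\in A_{\bar t}$ commute at $w$.  Run
  after $w$, the call $b$ posts $(p_t|\bar t)\,y\,b$.  Since $p_t\,y\sim
  w$, this message is not related to the query $(p_t,a)$.  The same
  holds with the threads exchanged.  The footprints are thus disjoint by
  Lemma \ref{lem:mail}, and Lemma \ref{lem:pairs} applies.
\end{proof}

The construction is effective if the object is computable and
commutation is decidable.

\subsection{Sequentiality}
With more threads, a call has to discover which locations it may access,
and it can do so only by accessing locations.  To express this in terms
of the specification alone, we use the usual construction of events from
commuting squares.

\begin{defi}[Events]
  Take the least equivalence on $A^*\times A$ that relates $(w,a)$ to
  $(w',a)$ if $w\sim w'$, and to $(wb,a)$ if $a$ and $b$ commute at $w$.
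  Its classes are \emph{events}, written $[w,a]$.  Two events are
  \emph{independent} if they can be written as $[w,a]$ and $[w,b]$ with
  $a$ and $b$ commuting at $w$.  The events of a history are
  \[ \ev(w)=\{[v,a]\mid va\text{ is a prefix of }w\}. \]
\end{defi}

An event $[w,a]$ with $a\in A_t$ determines $a$, the result $r(s_w,a)$
and the word $w|t$.  In particular, distinct calls of a history have
distinct events.  Exchanging adjacent commuting calls does not change
the event of any call.

Suppose that a call of $a$ knows only that the history lies in a set
$K$.  Say that an event is \emph{safe} for $(a,K)$ if it is independent
of none of the events $[v,a]$ with $v\in K$.  These are the events whose
occurrence the call can test without risk of a needless conflict.  Doing
so narrows $K$, after which further events may be safe.

\begin{defi}[Sequential object]
  Let $K_0(w,a)=A^*$.  Let $K_{k+1}(w,a)$ be the set of $v\in K_k(w,a)$
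  such that $\ev(v)$ and $\ev(w)$ contain the same events safe for
  $(a,K_k(w,a))$.  The object is \emph{sequential} if for all $w$ and
  $a$ there is a $k$ such that $[v,a]=[w,a]$ for every $v\in K_k(w,a)$.
\end{defi}

The key point is that no exact implementation can learn faster than
this.

\begin{lem}\label{lem:learn}
  In an exact implementation, if $k>|\fp(w,a)|$ then $[v,a]=[w,a]$ for
  every $v\in K_k(w,a)$.
\end{lem}
\begin{proof}
  Make each call begin by loading a new location private to its thread.
  The implementation remains exact, and the footprint of $a$ after $w$
  now has at most $k$ locations.  By exactness and Lemma \ref{lem:sep},
  adjacent calls have disjoint footprints iff they commute.

  Say that a call of $w$ is in the \emph{past} of $(w,a)$ if it begins a
  subsequence of $wa$, ending at the last call, in which the footprint
  of each call meets that of the next.  Let $\past(w,a)$ be the set of
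  events of these calls.  We establish three facts, for arbitrary
  histories.

  (1) \emph{The run of $a$ after $w$ and the set $\past(w,a)$ depend
    only on the event $[w,a]$.}  An exchange of commuting calls within
  $w$ changes no run and no event.  The exchanged calls have disjoint
  footprints, so it does not change the past either.  If $a$ and $b$
  commute at $w$, then $a$ runs in the same way after $w$ and after
  $wb$, and $b$ is not in the past of $(wb,a)$.  We may therefore write
  $\fp(e)$ and $\past e$ for an event $e$.  If two events $e,f$ of a
  history have overlapping footprints, then $e$ occurs first iff
  $e\in\past f$.

  (2) \emph{The value of $D(w)$ at $\ell$ is determined by the set
    $\ev_\ell(w)=\{e\in\ev(w)\mid\ell\in\fp(e)\}$.}  If the set is
  empty, it is the initial value.  Otherwise the set determines its last
  member by (1), and the run of that member determines the value.

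  (3) \emph{If $\ev_\ell(v)=\ev_\ell(w)$ for all $\ell\in\fp(w,a)$, then
    $[v,a]=[w,a]$.}  By (2) and locality, $\fp(v,a)=\fp(w,a)$.  Both
  $\past(v,a)$ and $\past(w,a)$ are then the union $X$ of the sets
  $\{e\}\cup\past e$, for $e\in\ev_\ell(w)$ and $\ell\in\fp(w,a)$.  If a
  call outside the past immediately precedes a call in the past, their
  footprints are disjoint and they may be exchanged.  So $w\sim w_1w_2$,
  where $\ev(w_1)=X$ and the calls of $w_2$ have footprints disjoint
  from that of $a$.  Removing these calls from the right gives
  $[w,a]=[w_1,a]$.  Likewise $[v,a]=[v_1,a]$ with $\ev(v_1)=X$.  By (1),
  events with overlapping footprints occur in the same order in $w_1$
  and $v_1$.  Sorting one history into the other by adjacent exchanges
  thus exchanges only commuting calls, so $w_1\sim v_1$.

  Now list $\fp(w,a)$ as $\ell_1,\ldots,\ell_m$ in order of first
  access.  We show by induction on $j\leq m$ that every $v\in K_j(w,a)$
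  has $\ev_{\ell_i}(v)=\ev_{\ell_i}(w)$ for all $i\leq j$.  Assume this
  for some $j<m$.  By (2), for each $v\in K_j(w,a)$ the call $a$ runs
  after $v$ as it does after $w$ until it first accesses $\ell_{j+1}$.
  Hence $\ell_{j+1}\in\fp([v,a])$ for all these $v$.  Independent events
  have disjoint footprints by Lemma \ref{lem:pairs}, so every event that
  accesses $\ell_{j+1}$ is safe for $(a,K_j(w,a))$.  This gives the
  claim for $j+1$.  Since $K_k(w,a)\subseteq K_m(w,a)$, the lemma
  follows from (3).
\end{proof}

\begin{thm}[Exact separation]\label{thm:exact}
  An object has an exact implementation iff it is sequential.
\end{thm}
\begin{proof}
  One direction is Lemma \ref{lem:learn}.  For the other, take the
  events as messages and the countably many pairs $(a,K_k(w,a))$ as
  queries, each belonging to the thread of its operation.  Relate a
  query to the events that are safe for it.  We maintain that the
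  messages posted during a history $w$ are the members of $\ev(w)$.

  A call of $a$ after $w$ starts with $K=A^*$.  While $[v,a]$ is not
  constant for $v\in K$, it asks $(a,K)$ and restricts $K$ to the
  histories that would give the same answer.  The successive values of
  $K$ are the sets $K_k(w,a)$, so the loop terminates.  Since $w\in K$,
  the call has then identified $[w,a]$.  It posts this event and returns
  its result.

  If $a$ and $b$ commute at $w$, then $[w,b]$ is independent of $[w,a]$,
  so it is safe for no query $(a,K)$ with $w\in K$.  The same holds with
  $a$ and $b$ exchanged.  Lemmas \ref{lem:mail} and \ref{lem:pairs} show
  that the implementation is exact.
\end{proof}

\section{Granularity}

We now examine how sequentiality can fail.  The following observation,
an immediate induction on $k$, covers the first two examples.  Let $K$
be a set of histories containing $\eps$, and suppose that no event of
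any member of $K$ is safe for $(a,K)$.  Then $K\subseteq K_k(\eps,a)$
for all $k$.  If the result of $a$ varies over $K$, the object is not
sequential.

\begin{exa}[Parallel or]
  Threads 1 and 2 may each set a common bit, initially clear, and thread
  3 may $\op{look}$ at it.  The event
  $[\eps,\op{set}_1]=[\op{set}_2,\op{set}_1]$ is independent of
  $[\op{set}_2,\op{look}]$, and symmetrically.  The set
  $K=\{\eps,\op{set}_1,\op{set}_2\}$ shows that there is no exact
  implementation.  This is essentially the counterexample of \cite{scr},
  and the obstruction is Plotkin's parallel or \cite{plotkin}.
\end{exa}

\begin{exa}[Matching pennies]\label{ex:pennies}
  Threads 1 and 2 may each play heads or tails, and only the first play
  of each counts.  In the cyclic order $H_1,H_2,T_1,T_2$, each play
  beats the next.  The operation $\op{look}$ of thread 3 returns the
  unbeaten play, if any play has been made.  Plays of different threads
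  commute, and if $y$ beats $x$ then $x$ commutes with $\op{look}$ after
  $y$.  So $[\eps,x]$ is independent of $[y,\op{look}]$, and
  $K=\{\eps,H_1,H_2,T_1,T_2\}$ shows that there is no exact
  implementation.

  The object can nevertheless be separated exactly by the heap actions of
  \cite{hw}, which match one of a set of partial heaps in a single step.
  Give each of the four plays a flag, which is set when it is made as a
  first play; later plays access only a private location.  Let
  $\op{look}$ match either four clear flags, or a set flag together with
  a clear flag for the play that would beat it.  Exactly one pattern
  applies in each reachable heap.  A first play touches that pattern
  just when it would change the result.
\end{exa}

Reynolds argued that granularity is immaterial for programs that are
already separated \cite{reynolds}, and the refinement results of
\cite{hw,hayman} make this precise.  The example shows that granularity
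does affect which objects \emph{can} be separated.  It also affects the
resources needed.

\begin{prop}\label{prop:unbounded}
  There is an object with three threads and at most eight states that
  has an exact implementation, but for which every exact implementation
  accesses at least $L-1$ locations in some call following a history of
  length $L$, for every $L\geq 1$.
\end{prop}
\begin{proof}
  One of threads 1 and 2 holds the \emph{turn}, initially thread 1.  The
  operation $\op{quit}_t$ records that $t$ has quit.  The operation
  $\op{pass}_t$ hands over the turn if $t$ holds it and has not quit,
  and reports whether it did so.  If nobody has quit, the operation
  $\op{look}$ of thread 3 reports this and names the holder of the turn.
  Otherwise it names a thread that has quit, choosing the holder of the
  turn if both have.

  Give threads 1 and 2 private \emph{times}, initially 0 and 1, and let
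  a successful pass add 2 to the time of its thread.  After $c$
  successful passes the times are $c$ and $c+1$, and the thread with
  time $c$ holds the turn.  In the implementation, a thread that has
  quit accesses only its private location.  Otherwise, a pass accesses a
  location holding the turn and, if it succeeds at time $k$, sets a flag
  $P_k$.  Quitting at time $k$ sets a flag $Q_k$.  The operation
  $\op{look}$ scans
  \[ Q_0,\ Q_1,\ P_0,\ Q_2,\ P_1,\ Q_3,\ P_2,\ \ldots \]
  up to the first set $Q_k$ or clear $P_k$, which determines its result.

  Two passes by different threads share a location only if neither
  thread has quit, and then the result for the thread without the turn
  depends on their order.  A pass shares a location with $\op{look}$
  only if it succeeds and nobody has quit.  A quit does so only if it is
  the first by its thread and nobody has quit at a smaller time.  In
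  both cases the result of $\op{look}$ changes.  The implementation is
  exact by Lemma \ref{lem:pairs}.

  For the lower bound, let $w$ consist of $L$ successful passes, with
  events $f_0,\ldots,f_{L-1}$.  For $1\leq k\leq L$, let $v_k$ consist of
  the first $k-1$ passes followed by a quit at time $k$, and let $g_k$ be
  the event of that quit.  After $v_k$, the other thread can pass and
  then quit, and both calls commute with $\op{look}$.  A quit commutes
  with both operations of the other thread, so the events of these two
  calls are $f_{k-1}$ and, if $k<L$, $g_{k+1}$.  They are therefore
  independent of $[v_k,\op{look}]$.

  The sets $\ev(w)$ and $\ev(v_k)$ differ only in $g_k$ and
  $f_{k-1},\ldots,f_{L-1}$.  It follows by induction on $j$ that $v_k\in
  K_j(w,\op{look})$ whenever $j<k\leq L$.  In particular $v_L\in
  K_{L-1}(w,\op{look})$, although $\op{look}$ has different results after
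  $v_L$ and $w$.  By Lemma \ref{lem:learn}, $|\fp(w,\op{look})|\geq L-1$.
\end{proof}

The plays of Example \ref{ex:pennies} can be replaced by the
configurations of a machine, with each configuration beating its
successor.  Although there are infinitely many configurations, this can
be done with a finite object.

\begin{thm}[Undecidability]\label{thm:undec}
  It is undecidable whether a finite object for three threads has an
  exact implementation.  The same holds if the implementation is required
  to use finitely many locations and values.
\end{thm}
\begin{proof}
  Appendix \ref{app:undec}.
\end{proof}

\section{Related work and conclusions}

The passage from separation to independence is due, for concurrent
separation logic, to Hayman and Winskel \cite{hw}, following the proof of
race freedom by Brookes \cite{brookes}.  Melli\`es and Stefanesco
\cite{ms} give a later account in terms of asynchronous graphs.  These
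works start from a program and its proof, whereas we start from a
specification.

The closest work is the scalable commutativity rule \cite{scr,clements},
whose proof was corrected and mechanized by Tsai et al.\ \cite{tsai}.
Its construction replays one region from private state and falls back
on a shared representation when the execution departs from it.  Our
distinction between fast and slow calls follows this pattern.  The
difference is that the region is not known in advance, and that the
fallback is used only boundedly often within it.  Kane and Sutra
\cite{kane} characterize the objects that can be implemented with no
conflicts at all, while our objects may have some operations that commute
and others that do not.  The universal constructions for disjoint-access
parallelism of Ellen et al.\ \cite{ellen} preserve the disjointness of a
given sequential representation.  Those of Kuznetsov, Sutra and
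Toyos-Marfurt \cite{kst} use commutativity to guarantee progress.
Splitting particular data types into private parts is an established
technique in databases, as in escrow \cite{oneil} and phase
reconciliation \cite{doppel}.

For a fixed independence relation, finite distributed implementations
exist by Zielonka's theorem \cite{zielonka}.  Morin \cite{morin} extended
this to state-dependent independence satisfying the stability axioms of
Droste and Kuske.  There an event is enabled by a single atomic test, so
no process has to find its own footprint.  Example \ref{ex:pennies} and
Proposition \ref{prop:unbounded} show what changes when it must.  Theorem
\ref{thm:finite} recovers a finite implementation for every finite
object, with no axiom on its commutations, in return for a bounded
number of conflicts.

Several ideas are borrowed from elsewhere.  The definition of depth and
the strategy that lowers it are modelled on Littlestone's analysis of
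on-line learning \cite{littlestone}.  Safe events play the part of the
sequentiality indices of Kahn and Plotkin \cite{kp}, and Example
\ref{ex:pennies} parallels Berry's stable function that is not sequential
\cite{berry}.  The appendix records unbounded data in events that remain
concurrent with one further step, a device related to that of
Jurdzi\'nski, Nielsen and Srba \cite{jns}.

Our results concern deterministic objects with a fixed number of threads.
The original rule also covers nondeterministic specifications, where an
implementation may choose its results so as to make calls commute.
Allocation, whose interactions were brought out in \cite{hw}, is the
leading example, and a uniform rule for that setting remains to be found.
The constructions of Theorems \ref{thm:depth} and \ref{thm:exact}
establish existence without regard to the amount or the computability of
local work.  It would be useful to know for which classes of
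infinite-state objects they can be made as efficient as that of Theorem
\ref{thm:finite}.

\appendix
\section{Undecidability}\label{app:undec}

A \emph{two-stack machine} has a finite set $Q$ of control states and a
finite alphabet $\Sigma$.  Each control state has at most one
instruction.  An instruction idles, pushes a given symbol on a given
stack, or pops a given stack.  It also gives the next control state,
which for a pop may depend on the symbol removed.  A configuration
consists of a control state and two words, with the top symbols on the
right.  The machine halts if it has no instruction or would pop an empty
stack.  It is \emph{bounded} if there is a $B$ such that no run, from any
configuration, has more than $B$ steps.

Say that the machine is \emph{alternating} if $Q$ is partitioned into
$Q_1$ and $Q_2$ so that:
\begin{itemize}
\item each step from $Q_t$ leads to $Q_{\bar t}$, and either idles, pops
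  stack $t$ or pushes on stack $\bar t$; and
\item there are no configurations with $\gamma\to\gamma'\to\gamma$.
\end{itemize}

\begin{lem}\label{lem:hooper}
  It is undecidable whether an alternating machine is bounded.
\end{lem}
\begin{proof}
  Hooper \cite{hooper} proved it undecidable whether a deterministic
  Turing machine has an infinite run from some configuration, where the
  tape may have arbitrary infinite contents.  By compactness, there is no
  such run iff the lengths of runs are bounded.  Keep the scanned symbol
  in the control and the two halves of the tape on the stacks, so that a
  move is a push followed by a pop.  A run of $m$ moves uses finitely
  much tape and so gives a run of $2m$ steps.  Conversely, a run of
  $2m+1$ steps gives a run of $m$ moves.

  To make the machine alternating, add to the control a count of steps
  modulo 4, whose parity determines $t$.  If the pending instruction is
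  not allowed in $Q_t$, idle once, after which it is allowed.  This at
  most doubles the lengths of runs, and the count excludes cycles of
  length two.
\end{proof}

Fix an alternating machine $M$ and a symbol $\#\in\Sigma$.  For a
nonempty word $x$ and $j\in\{0,1\}$, let $x^{[j]}$ be the longest prefix
of $x$ whose length has parity $j$.  The object $O_M$ has two
\emph{players}, threads 1 and 2.  Player $t$ has a stack $x_t$, initially
$\#$, and two \emph{seals} $(t,0)$ and $(t,1)$, initially clear.  Once a
player has played, its operations do nothing and return a constant.
Otherwise the operations are as follows.
\begin{itemize}
\item $\op{push}_t(\sigma)$ reports whether the seal $(t,(|x_t|+1)\bmod
  2)$ is set and, if it is not, pushes $\sigma$ on $x_t$.
\item $\op{play}_t(q,j)$, for $q\in Q_t$ and $j\in\{0,1\}$, sets the seal
  $(\bar t,j)$ and \emph{plays} the configuration $\gamma_t$ that has
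  control state $q$, has $x_t$ on stack $t$, and has $x_{\bar t}^{[j]}$
  on stack $\bar t$.  Its result is constant.
\item $\op{look}$, the operation of thread 3, returns the set of players
  who have played and are not beaten.  Player $t$ is \emph{beaten} if
  both have played and $\gamma_{\bar t}\to\gamma_t$.
\end{itemize}
The \emph{record} of a play by $t$ consists of $q$, $j$, the parity of
$|x_t|$ and the top symbol of $x_t$.

\begin{lem}\label{lem:record}
  There is a relation $\triangleright$ between records of different
  players, computable from $M$, such that whenever both have played, with
  records $\rho_1$ and $\rho_2$, we have $\gamma_t\to\gamma_{\bar t}$ iff
  $\rho_t\triangleright\rho_{\bar t}$.  The object $O_M$ is finite and
  computable from $M$.
\end{lem}
\begin{proof}
  After $t$ plays with argument $j_t$, the stack $x_t$ never changes.
  Neither does $x_{\bar t}^{[j_t]}$, since the push that would change it
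  is sealed.  In terms of the final stacks, $\gamma_t$ therefore has all
  of $x_t$, and has $x_{\bar t}$ with $\delta_t=(|x_{\bar t}|-j_t)\bmod
  2$ symbols removed.

  For $\gamma_t\to\gamma_{\bar t}$, an idle instruction requires
  $\delta_t=\delta_{\bar t}=0$.  A pop requires $\delta_t=0$ and
  $\delta_{\bar t}=1$, and removes the top symbol of $x_t$.  A push
  requires $\delta_t=1$ and $\delta_{\bar t}=0$, and must add the top
  symbol of $x_{\bar t}$.  Together with agreement of the next control
  state, these conditions are sufficient, and they depend only on the
  records.  The object thus need keep only the seals, the records, and
  the top symbol and parity of each stack.
\end{proof}

\begin{lem}\label{lem:bounded}
  If $M$ is bounded then $O_M$ has an exact implementation with finitely
  many locations and values.
\end{lem}
\begin{proof}
  Let $B\geq 1$ be a bound.  The \emph{height} of a configuration is the
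  length of the maximal run from it.  It is determined by the control
  state and the top $B$ symbols of each stack, or the whole stack if this
  is shorter.

  Player $t$ privately keeps whether it has played, the parity of $|x_t|$
  and the top $B$ symbols of $x_t$.  A \emph{slot} $(t,j)$ holds the seal
  $(t,j)$ and the top $B$ symbols of $x_t^{[j]}$.  There is also a flag
  $(\rho,h)$ for each record $\rho$ and each $h\leq B$.  A player that
  has played accesses only its private location.  Otherwise, a push also
  accesses the slot whose seal it reports, and updates it on success.  A
  play accesses the slot that it seals, computes the height $h$ of its
  configuration, and sets the flag $(\rho,h)$ for its record $\rho$.

  The operation $\op{look}$ scans the flags in order of decreasing height.
  Once it has found a set flag with record $\rho$, it skips all flags
  with records $\rho'$ such that $\rho\triangleright\rho'$.  It returns
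  the players whose flags it found set.  If $\gamma_t\to\gamma_{\bar t}$
  then $\gamma_t$ has the greater height, so its flag is found and the
  other is skipped.  If nobody is beaten, no set flag is skipped.  The
  result is therefore correct.

  We check the condition of Lemma \ref{lem:pairs} at a history $w$.
  Operations of different threads can share a location in only two ways.
  First, a push and an opposing play may share a slot.  Then neither
  player has played and the seal is clear, so the play changes the result
  of the push and they do not commute.  Secondly, a first play by $t$ may
  share its flag with $\op{look}$.  If these commute at $w$, then $t$ is
  beaten as soon as it plays.  The other player has thus already set a
  flag of greater height whose record is related to that of $t$ by
  $\triangleright$.  So $\op{look}$, run after $w$, skips the flag in
  question.
\end{proof}

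\begin{lem}\label{lem:unbounded}
  If $M$ is not bounded then $O_M$ is not sequential.
\end{lem}
\begin{proof}
  Placing $\#$ beneath both stacks turns a run into a run.  There are
  therefore arbitrarily long runs through configurations whose stacks
  both begin with $\#$, and we consider only such configurations.  For
  one of them, $\gamma$, let $v_\gamma$ be a word of pushes that builds
  its stacks and let $c_\gamma$ be the operation that then plays
  $\gamma$.  Put $w_\gamma=v_\gamma c_\gamma$ and
  $f_\gamma=[v_\gamma,c_\gamma]$.

  Pushes by different players always commute, and $\op{look}$ commutes
  with every push.  Each event of $v_\gamma$ is therefore independent of
  $[\eps,\op{look}]$.  We claim that
  \begin{equation}\label{eq:mask}
    \gamma\to\gamma'\quad\text{implies that $f_{\gamma'}$ is independent
      of $[w_\gamma,\op{look}]$.}
  \end{equation}

  Let $v$ be a word of pushes that builds, for each stack, the longer of
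  its contents in $\gamma$ and $\gamma'$.  Because $M$ is alternating,
  each of the two configurations has the longer contents on the stack of
  its own player.  So $v\sim v_\gamma$ or $v\sim v_\gamma b$, where $b$
  is a push by the opponent of the player of $\gamma$.  In the latter
  case $b$ and $c_\gamma$ commute at $v_\gamma$: they concern different
  seals, and $\gamma$ is played in either order.  In both cases,
  \[ [v,c_\gamma]=f_\gamma\qquad\text{and}\qquad
     [vc_\gamma,\op{look}]=[w_\gamma,\op{look}]. \]
  In the same way, $[v,c_{\gamma'}]=f_{\gamma'}$.  The two plays commute
  at $v$, so $f_{\gamma'}=[vc_\gamma,c_{\gamma'}]$.  After $vc_\gamma$,
  the play $c_{\gamma'}$ is beaten, and it does not beat $\gamma$ since
  there are no cycles of length two.  It therefore commutes with
  $\op{look}$, which proves (\ref{eq:mask}).

  Take a run $\gamma_0\to\cdots\to\gamma_m$.  We show by induction on $j$
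  that $w_{\gamma_i}\in K_j(\eps,\op{look})$ for $j\leq i\leq m$.  This
  is trivial for $j=0$.  If it holds for $j$, and $j<i\leq m$, then
  $K_j(\eps,\op{look})$ contains $\eps$, $w_{\gamma_{i-1}}$ and
  $w_{\gamma_i}$.  No event of $w_{\gamma_i}$ is then safe, so this
  history remains in $K_{j+1}(\eps,\op{look})$.  Hence, for every $m$,
  the set $K_m(\eps,\op{look})$ contains a history after which
  $\op{look}$ returns a nonempty set.  After $\eps$ it returns the empty
  set, so the object is not sequential.
\end{proof}

By Lemmas \ref{lem:record}--\ref{lem:unbounded} and Theorem
\ref{thm:exact}, the finite object $O_M$ has a finite exact
implementation if $M$ is bounded, and has no exact implementation
otherwise.  Theorem \ref{thm:undec} follows from Lemma \ref{lem:hooper}.

\end{document}
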